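# Continuum limits of the contiguity relations of the sixth Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The master Painlevé equation P6 has infinitely many contiguity relations, one for each nonzero vector $\lambda$ of the weight lattice of $D_4$. We determine their continuum limits. We first prove that a contiguity relation of any Painlevé equation never has as its limit a full Painlevé equation with as many parameters as the original one. This answers a question of Conte and Musette. We then show that, among the limits in which the variable $x$ of P6 survives, a Painlevé equation occurs if and only if its symmetry lattice embeds in the orthogonal complement of $\lambda$. In particular, every relation has P1 and P3($D_8$) among its limits.

## 1. Introduction

The Painlevé equations Pn form a single family, obtained by confluence from

$$\mathrm{P6}:\ u''=\frac12\Big[\frac1u+\frac1{u-1}+\frac1{u-x}\Big]u'^2-\Big[\frac1x+\frac1{x-1}+\frac1{u-x}\Big]u'+\frac{u(u-1)(u-x)}{x^2(x-1)^2}\Big[\alpha+\frac{\beta x}{u^2}+\frac{\gamma(x-1)}{(u-1)^2}+\frac{\delta x(x-1)}{(u-x)^2}\Big].$$

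Each has a symmetry lattice $Q$, and its parameters form a vector $a\in Q\otimes\mathbb C$ [4]. Their number is $r=\operatorname{rank}Q$, constants removable by scaling not being counted.

| equation | P6 | P5 | P4 | P3($D_6$) | P3($D_7$) | P2 | P3($D_8$) | P1 |
|---|---|---|---|---|---|---|---|---|
| $Q$ | $D_4$ | $A_3$ | $A_2$ | $2A_1$ | $\langle4\rangle$ | $A_1$ | 0 | 0 |

When $r>0$, there are birational transformations $T_\lambda$, $\lambda\neq0$, which keep $x$ fixed and send $a$ to $a+\lambda$. The iteration of $T_\lambda$ is a second order nonautonomous discrete equation, called a *contiguity relation*. Every element of infinite order of the affine Weyl group has a power of this form.

Conte and Musette [1] built the contiguity relation of the first degree transformation of Okamoto. From the poles of that particular equation they inferred that its continuum limit cannot be P6. They observed that the hypergeometric contiguity relation likewise yields only a confluent equation, and they left a general proof open.

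We have two aims: (i) to prove this for all contiguity relations of all Painlevé equations; (ii) to list, for each contiguity relation of P6, the limits which do occur.

The precise definitions are in Section 2. A limit is *full* when its parameters are free. We say that $x$ *survives* when varying $x$ at fixed $a$ moves the independent variable of the limit equation.

**Theorem 1.** *No continuum limit of a contiguity relation of a Painlevé equation with $r$ parameters is a full Painlevé equation with $r$ or more parameters.*

For P6 we use the coordinates of Okamoto, built from the monodromy exponents as in [1],

$$b=\tfrac12(\theta_0+\theta_1,\ \theta_0-\theta_1,\ \theta_x-1-\theta_\infty,\ \theta_x-1+\theta_\infty).$$

The roots are then $\pm e_i\pm e_j$, and $\lambda\in\mathbb Z^4\cup(\mathbb Z+\frac12)^4$.

**Theorem 2.** *The contiguity relation $T_\lambda$ of P6 has a given Painlevé equation as a continuum limit in which $x$ survives if and only if the lattice of that equation embeds isometrically in $D_4\cap\lambda^\perp$. The limit can then be taken full. Explicitly:*

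| limit | $\lambda$, up to an automorphism of $D_4$ |
|---|---|
| P6 | never |
| P5 | $(0,0,0,*)$ |
| P4 | $(p,p,p,*)$ |
| P3($D_6$) | $(0,0,*,*)$ |
| P3($D_7$) | $(0,*,*,*)$ |
| P2 | $(p,p,*,*)$ |
| P3($D_8$), P1 | always |

*For the full P6, and for P5 with all of $\alpha,\beta,\gamma,\delta$ free, the survival of $x$ is automatic.*

Continuum limits have so far been computed one equation at a time [2, 3, 5]. Sakai [4] recovered the differential equations as degenerations of his discrete ones, and the limit P5 of the standard direction $\lambda=e_4$ is well known [5]. Nonconjugate translations define inequivalent discrete equations, which are currently being studied [6, 7]. We know of no earlier obstruction valid for all changes of variables, nor of a classification covering all directions.

The scalings we use are the classical confluences. Their description by large parameters and by singular points of a curve is familiar from gauge theory [8].

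Section 2 sets up the definitions. Section 3 shows that the limit equation has no infinitesimal symmetry other than its own flow, and deduces criteria for the survival of $x$. Section 4 contains the obstruction, which is topological, and proves Theorem 1. Section 5 and the Appendix construct the limits. Section 6 returns to the equation of [1].

## 2. Continuum limits

### 2.1 The space of initial conditions

Okamoto [9] attached to each $(x,a)$ a smooth algebraic surface $M(x,a)$, birational to the plane $(u,u')$. We use the following known properties.

**(a)** Following the solutions along a path which avoids the fixed singularities defines an analytic isomorphism between these surfaces, the *transport*. It depends only on the homotopy class of the path, and it preserves an algebraic symplectic form $\omega$. The regular functions on $M$ are constant, and $H^1(M,\mathbb C)=0$ [4, 9, 10].

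**(b)** The groups $H_2(M,\mathbb Z)$ form a local system, constant in $a$. The intersection form is negative semidefinite with kernel $\mathbb Z\Delta$, and the quotient by $\mathbb Z\Delta$ is $Q$ with the opposite sign. With $\omega$ suitably normalized, a cycle $C$ with image $v\in Q$ satisfies [4]

$$\int_C\omega=(v,a)+\text{constant},\qquad \int_\Delta\omega=1. \tag{1}$$

**(c)** Outside a countable union of hyperplanes, the *Riccati values* of $a$, no algebraic curve of $M$ depending holomorphically on $x$ is invariant under the transport. This is the irreducibility theorem [11, 12].

**(d)** $T_\lambda$ is an isomorphism $M(x,a)\to M(x,a+\lambda)$ which preserves $\omega$ and commutes with the transport [4, 13].

### 2.2 The definition

Let $t$ be the continuous variable and $c=(c_1,\dots,c_s)$ some free constants. The point $(t,c)$ ranges over a polydisc $\Omega$, which may always be shrunk around a generic point. An *ansatz* consists of:

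1. functions
$$x=x(c,\varepsilon),\qquad a=a^0(c,\varepsilon)+\frac{t}{h(\varepsilon)}\lambda, \tag{2}$$
meromorphic at $\varepsilon=0$, where $h(\varepsilon)\to0$ and $x$ is not identically a fixed singularity;
2. an algebraic surface $S_\varepsilon\subset\mathbb C^3$, whose equation is holomorphic in $(t,c,\varepsilon)$ and irreducible at $\varepsilon=0$;
3. a birational map $\Phi_\varepsilon$ from $S_\varepsilon$ to $M(x,a)$, of any degree, with coefficients meromorphic in $(t,c,\varepsilon)$.

In the usual computations $S_\varepsilon$ is a plane, with coordinates a rescaled $u$ and its difference quotient. Allowing a surface also covers equations of second degree. An ansatz which depends on the parity of the site is an ansatz for the square of the mapping.

In the new variables, $T=T_\lambda$ keeps $c$ fixed and sends $t$ to $t+h$. It has a *continuum limit* if, at a generic point,

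$$T=\mathrm{id}+hD+o(h), \tag{3}$$

where $D$ is $\partial_t$ plus a rational vector field on $S_0$.

Objects attached to the limit equation carry a tilde. Let $X(t,c)$ and $\tilde a(c)$ be holomorphic, and consider the family of surfaces $\tilde M(X,\tilde a)$ over $\Omega$. A vector field $\eta$ on $\Omega$ with $\eta\tilde a=0$ is lifted to this family by the transport. We denote the lift by $\eta^\sharp$.

The limit *is* the Painlevé equation under consideration if $\partial_tX\neq0$ and some birational map $S_0\to\tilde M$ carries $D$ to $\partial_t^\sharp$. Throughout, we assume that $\tilde a(c)$ is not a Riccati value for all $c$. The limit is *full* if $\tilde a(c)$ covers an open set.

Finally, consider the vector fields

$$\eta_\varepsilon=\eta_0(c,\varepsilon)\partial_t+\sum_{j}\eta_j(c,\varepsilon)\partial_{c_j},\qquad \eta_\varepsilon a=0, \tag{4}$$

which are holomorphic in $\varepsilon$ and have a nonzero value $\eta$ at $\varepsilon=0$. We say that $x$ *survives* if $\eta X\ne0$ for one of them. The simplest case is that of a constant which enters $x$ but not $a^0$, and on which $X$ depends. The hypergeometric limit $F(n,p;q;\xi/n)\to{}_1F_1(p;q;\xi)$ is of this kind.

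## 3. The symmetries of the limit

The first lemma is close in spirit to the characterization of the Painlevé vector field in [10].

**Lemma 1.** *Let $\zeta$ be a vector field on $\Omega$ with $\zeta\tilde a=0$ and $\zeta X\neq0$. Let $w$ be a meromorphic vector field on the family $\tilde M$, rational along the fibres, which projects to a field $\eta$ on $\Omega$. If $[\zeta^\sharp,w]=0$, then $\eta\tilde a=0$ and $w=\eta^\sharp$.*

*Proof.* The polar divisor of $w$ is invariant under $\zeta^\sharp$. By (c) it cannot dominate $\Omega$, so $w$ is regular after shrinking $\Omega$.

The flow of $w$ maps fibres to fibres, hence $\mathcal L_w\omega=f\omega$ on the fibres. By (a), $f$ is a function on $\Omega$. Therefore $\eta\int_C\omega=f\int_C\omega$ for every cycle $C$. By (1), the choice $C=\Delta$ gives $f=0$, and the other cycles then give $\eta\tilde a=0$.

The difference $w-\eta^\sharp$ is vertical and preserves $\omega$, so its contraction with $\omega$ is a closed algebraic one-form. Since $H^1=0$, this form is the differential of a regular function, and by (a) it vanishes. ∎

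A field (4) changes $x$ and not $a$. The transport of the *original* equation therefore lifts it to a field $\hat\eta_\varepsilon$ on the surfaces $S_\varepsilon$.

**Lemma 2.** *If the limit is a Painlevé equation, then $\eta\tilde a=0$ and $\hat\eta_\varepsilon\to\eta^\sharp$.*

*Proof.* The coefficients of (4) do not depend on $t$, so by (d) the field $\hat\eta_\varepsilon$ is invariant under $T$. Write $\hat\eta_\varepsilon=\varepsilon^{-k}(w+O(\varepsilon))$ with $w\ne0$ and $k\ge0$. By (3), the leading order of the invariance is $[D,w]=0$. If $k>0$, then $w$ is vertical, and Lemma 1 with $\zeta=\partial_t$ gives $w=0$, a contradiction. Hence $k=0$, and Lemma 1 gives the result. ∎

**Lemma 3.** *The variable $x$ survives in each of the following cases:*

1. *the limit is full and has $\tilde r\ge r$ parameters;*
2. *the original equation is P6, and the limit is P5 in the variable $t$ with $\alpha,\beta,\gamma,\delta$ free.*

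*Proof.* In case 1, restrict the constants so that $c=\tilde a$. In case 2, take $\tilde a=(c_1,c_2,c_3)$ and $X=c_4t$, since $\delta$ is the scale of the independent variable.

In both cases $s\geq r$. The condition $\eta_\varepsilon a=0$ consists of $r$ linear equations in $s+1$ unknowns, with coefficients independent of $t$. It has a nonzero meromorphic solution, which we multiply by a power of $\varepsilon$ to obtain a field (4).

By Lemma 2, $\eta\tilde a=0$. In case 1 this leaves $\eta=\eta_0\partial_t$, so $\eta X\ne0$. In case 2 it leaves $\eta=\eta_0\partial_t+\eta_4\partial_{c_4}$, and $\eta X=\eta_0c_4+\eta_4t$ is not identically zero. ∎

## 4. The obstruction

**Theorem 3.** *Let $T_\lambda$ be a contiguity relation of any Painlevé equation. If it has a Painlevé equation as a continuum limit in which $x$ survives, then $\tilde Q$ embeds isometrically in $Q\cap\lambda^\perp$.*

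The change of variables is controlled only outside some curves, and the cycles of $\tilde M$ generally meet these curves. We use the flow in $x$ to go around them.

*Proof.* **Step 1: local charts.** Fix a generic point $(t_0,c_0)$ at which $\tilde a$ is not a Riccati value. Let $\tilde M_0$ be the fibre of the limit family at this point, and let $M_t$ be the original surface at $(t,c_0,\varepsilon)$.

For $t$ near $t_0$ and $\sigma$ in a small disc, follow the field (4) from $(t,c_0)$ during the complex time $\sigma$. This defines a transport $\Pi_\sigma$ starting from $M_t$. Similarly, following $\partial_t^\sharp$ and then $\eta^\sharp$ defines a transport $\tilde\Pi_{t,\sigma}$ starting from $\tilde M_0$.

In each fibre of the limit family there is an algebraic curve $\Gamma$, depending holomorphically on $(t,c)$, outside which:

- $S_0$ is smooth and isomorphic to $\tilde M$;
- the leading coefficients in $\varepsilon$ of the denominators of $\Phi_\varepsilon$, $\Phi_\varepsilon^{-1}\circ\Phi_\varepsilon$, $T$ and $\hat\eta_\varepsilon$ do not vanish.

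On compact sets outside $\Gamma$, we identify neighbouring surfaces $S_\varepsilon$ with $S_0$ by smooth maps tending to the identity. There, for small $\varepsilon$, the map $\Phi_\varepsilon$ is an orientation preserving embedding. Define

$$\iota_{t,\sigma}=\Pi_\sigma^{-1}\circ\Phi_\varepsilon\circ\tilde\Pi_{t,\sigma}.$$

It embeds into $M_t$ any compact set of points $q\in\tilde M_0$ such that $\tilde\Pi_{t,\sigma}q\notin\Gamma$. We claim that, as $\varepsilon\to0$,

$$\iota_{t,\sigma'}^{-1}\circ\iota_{t,\sigma}\to\mathrm{id},\qquad \iota_{t+h,\sigma}^{-1}\circ T\circ\iota_{t,\sigma}\to\mathrm{id}, \tag{5}$$

locally uniformly with first derivatives on the common domains.

The second limit follows from (3) and (d). For the first, the values of $\sigma$ at which the trajectory of $q$ meets $\Gamma$ form a discrete set. Join $\sigma$ to $\sigma'$ by a path which avoids them. Along this path, the flow of $\hat\eta_\varepsilon$ converges to that of $\eta^\sharp$ by Lemma 2. Neither transport depends on the path, and the claim follows.

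**Step 2: gluing.** Consider the points of $\tilde M_0$ whose entire $\sigma$-trajectory lies in $\Gamma$. They form an algebraic set $\Sigma$, invariant under the transport. Since $\eta X\neq0$, property (c) shows that $\Sigma$ is finite. Removing finitely many points from a real four-manifold does not change $H_2$. We may therefore choose a compact domain $K\subset\tilde M_0\setminus\Sigma$ whose interior carries all of $H_2(\tilde M_0,\mathbb Z)$.

For $t$ near $t_0$, the domains of finitely many charts $\iota_k=\iota_{t,\sigma_k}$ cover $K$. Choose a subordinate partition of unity $\rho_k$ and a Riemannian metric on $\tilde M_0$. Define $\iota_t(q)$ as the point $m$, close to the $\iota_k(q)$, such that

$$\sum_k\rho_k(q)\exp_q^{-1}\big(\iota_k^{-1}m\big)=0 .$$

By (5) and the implicit function theorem, $m$ exists, is unique and depends smoothly on $(q,t)$. Moreover $\iota_{t,\sigma}^{-1}\circ\iota_t\to\mathrm{id}$ with first derivatives.

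Any two points of $K$ lie in the domain of a single injective chart $\iota_{t,\sigma}$. By compactness of $K\times K$, the map $\iota_t:K\to M_t$ is thus an orientation preserving embedding for small $\varepsilon$.

**Step 3: homology.** Fix such an $\varepsilon$. The embedding $\iota_t$ preserves intersection numbers. It sends the kernel of the intersection form to isotropic classes, which lie in the kernel because the form is semidefinite. It therefore induces an isometric embedding $\tilde Q\to Q$.

Let $C$ be a cycle of $K$. By continuity, the class of $\iota_tC$ does not depend on $t$. Call $v$ its image in $Q$. By (5), $T\iota_tC$ is homotopic to $\iota_{t+h}C$. Since $T$ preserves $\omega$, the period of this class is the same at $a$ and at $a+\lambda$. Then (1) gives $(v,\lambda)=0$. ∎

*Proof of Theorem 1.* If a full limit had $\tilde r\ge r$ parameters, then $x$ would survive by Lemma 3. Theorem 3 would embed a lattice of rank $\tilde r$ in a lattice of rank at most $r-1$, which is impossible. ∎

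## 5. The continuum limits of P6

Up to an automorphism of $D_4$, each of the lattices $A_3$, $A_2$, $2A_1$, $\langle4\rangle$, $A_1$ has a unique image in $D_4$. These images are generated respectively by

$$\{e_i\pm e_j\}_{i<j\le3},\qquad \{e_1-e_2,\ e_2-e_3\},\qquad \{e_1\pm e_2\},\qquad \{2e_1\},\qquad \{e_1-e_2\}.$$

Theorem 3 thus gives the necessity of the table in Theorem 2, and Lemma 3 gives its last sentence. The automorphisms of $D_4$ are realized by birational transformations, with homographies of $x$ [14]. It remains to construct the limits for $\lambda$ as in the table.

### 5.1 The elementary steps

Let $y$ be the auxiliary Hamiltonian of Okamoto, and put $A=y'$, $B=xy'-y$, $\pi=b_1b_2b_3b_4$. Then P6 is birationally equivalent to its sigma form [14, 15]

$$\big(x(x-1)y''\big)^2=R(A,B),\qquad A\,R=\prod_{i=1}^4(A+b_i^2)-(2AB-A^2-\pi)^2 . \tag{6}$$

Here $R$ is a cubic polynomial, as in Cosgrove and Scoufis [16], with leading part $4AB(A-B)$. The translation $T_{e_i}$ is

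$$\bar y=y+\frac{x(x-1)y''-m_i}{2\ell_i},\qquad \ell_i=A+b_i^2,\qquad m_i=b_i(2B-A)+\frac{\pi}{b_i} \tag{7}$$

(see [14]; the formula also follows from [17, Section 2]).

We also need the vector $e_0=\frac12(1,1,1,1)$. The translation $T_{e_0}$ is conjugate to $T_{e_1}$ by the symmetry of (6)

$$J:\quad x\mapsto\frac1x,\qquad y-\tfrac14|b|^2\mapsto\frac{y-\frac14|b|^2}{x},\qquad b\mapsto\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}b,$$

where $|b|^2=\sum b_i^2$. This symmetry exchanges $A$ and $-B-\frac14|b|^2$.

The sigma forms of the lower equations are likewise birationally equivalent to those equations [12, 14, 15]. The next lemma reduces the construction to a computation at order zero.

**Lemma 4.** *Consider an ansatz whose coordinates are $(Y,Y',Y'')$, the derivatives being taken in a variable $X$ affine in $x$. Assume that:*

- *equation (6) tends to the sigma form of a Painlevé equation with free parameters;*
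- *a constant $\xi$ enters $x$ but not $b$, and the limit of $X$ depends on both $\xi$ and $t$;*
- *under $T$, both $\bar Y-Y$ and $\bar X-X$ tend to zero.*

*Then this Painlevé equation is a full continuum limit of $T$, in which $x$ survives.*

*Proof.* Differentiating the sigma form expresses $Y'''$ as a polynomial in $(Y,Y',Y'')$ with a finite limit. The transport in $\xi$ therefore tends to $\partial_\xi^\sharp$, and differentiating $\bar Y-Y$ twice shows that $T\to\mathrm{id}$.

The leading term $w$ of $T-\mathrm{id}$ commutes with $\partial_\xi^\sharp$. If it were of larger order than $h$, it would be vertical, hence zero by Lemma 1. It is therefore of order $h$ and projects to $\partial_t$. Lemma 1 gives $w=\partial_t^\sharp$. ∎

It suffices to check the last assumption for each elementary step of which $T_\lambda$ is a product.

### 5.2 The limits P5 and P3

Let $j\in\{3,2,1,0\}$, and let $\lambda\in\mathbb Z^4$ satisfy $\lambda_i=0$ for $i\le j$. When $j=0$, an automorphism of $D_4$ brings any $\lambda$ into $\mathbb Z^4$. Keep $b_1,\dots,b_j$ as free constants, take $h=\varepsilon$, and put

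$$b_i=\frac{c_i+\lambda_it}{\varepsilon}\ \ (i>j),\qquad \Lambda=\prod_{i>j}b_i,\qquad x=\xi\,\varepsilon^{\,j-4},\qquad X=\frac x\Lambda,\qquad y=\Lambda Y .$$

Then $X=\xi/\prod_{i>j}(c_i+\lambda_it)$ depends on both $\xi$ and $t$. Dividing (6) by $\Lambda^2$ gives in the limit

$$Y'\,(X^2Y'')^2=\prod_{i\le j}(Y'+b_i^2)-\Big(2Y'(XY'-Y)-\prod_{i\le j}b_i\Big)^2 . \tag{8}$$

Set $z=1/X$, $H=zY$ and $E=H-zH_z$. Then $Y'=E$, $XY'-Y=-H_z$ and $X^2Y''=zH_{zz}$. Equation (8) becomes

$$(zH_{zz})^2+4EH_z^2=\begin{cases}E^2+E\sum_{i\le3} b_i^2-4b_1b_2b_3H_z+\sum_{i<k\le3}b_i^2b_k^2,& j=3,\\ E-4b_1b_2H_z+b_1^2+b_2^2,&j=2,\\ 1-4b_1H_z,&j=1,\\ -4H_z,&j=0.\end{cases}$$

Up to scalings and the addition of a constant to $H$, these are the sigma forms of P5, P3($D_6$), P3($D_7$) and P3($D_8$).

Now let $i>j$. In (7), $x(x-1)y''/\Lambda=O(1)$, $m_i/\Lambda=O(\varepsilon^{-1})$, and $\ell_i$ is of exact order $\varepsilon^{-2}$. Also $\bar\Lambda/\Lambda=1+O(\varepsilon)$. Hence $\bar Y-Y$ and $\bar X-X$ are $O(\varepsilon)$ under $T_{e_i}$, and Lemma 4 applies.

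For $j=3$ and $c_4=0$ one has $z=\lambda_4t/\xi$, so the coefficient $\delta$ of P5 is free as well.

### 5.3 The limits P4, P2 and P1

These limits come from a cusp, a node and an inflection point of the cubic $R=0$. Consider respectively the spaces $N$ of vectors

$$\nu=(\nu_0,\nu_0,\nu_0,\nu_4),\qquad \nu=(\nu_0,\nu_0,\nu_3,\nu_4),\qquad \nu\in\mathbb C^4,$$

and assume $\lambda\in N$. For generic $b=\nu\in N$, the cubic has a point $P(\nu)=(A_P,B_P)$ of the stated kind. A tangent of slope $x_*(\nu)$ meets the cubic there with multiplicity three.

Take respectively $\kappa=\varepsilon^{1/2},\varepsilon^{2/3},\varepsilon^{4/5}$, so that the small parameter of the ansatz is a root of $\varepsilon$. Fix a generic $\nu^0\in N$, let $\tilde a$ be a free vector orthogonal to $N$, and put

$$\nu=\nu^0+\kappa t\lambda,\qquad b=\frac\nu\varepsilon+\tilde a,\qquad h=\frac\varepsilon\kappa,\qquad x=x_*(\nu^0)+\kappa\xi,$$

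$$X=\frac{x-x_*(\nu)}\kappa,\qquad y=xA_P-B_P+\frac Y\kappa,\qquad P=P(\nu/\varepsilon). \tag{9}$$

The Appendix establishes three facts:

1. equation (6) tends to the sigma form of P4, P2 or P1;
2. the limit $\xi-t\,\partial_\lambda x_*$ of $X$ depends on $t$, for every $\lambda\ne0$;
3. $T_\lambda$ is a product of steps under which $\bar Y-Y$ and $\bar X-X$ tend to zero.

Lemma 4 then completes the proof of Theorem 2. ∎

## 6. On the contiguity relation of Conte and Musette

The nonautonomous equation of [1] corresponds to the recurrence

$$\theta_j\mapsto-\theta_j+\tfrac12\Big(\sum_k\theta_k-1\Big).$$

Its square lowers each $\theta_j$ by one, so it is $T_\lambda$ with $\lambda=-(1,0,0,1)$, a root of $D_4$.

The lattice $D_4\cap\lambda^\perp$ is $3A_1$. It contains $2A_1$ and a vector of norm four, but no $A_2$. The limits in which $x$ survives are therefore exactly **the three types of P3, P2 and P1**.

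Replacing the unknown $v$ by $x/v$ at every second site gives the equation of Nijhoff, Ramani, Grammaticos and Ohta [2], with the same two-step mapping. That equation is said in [2] to have P5 as a continuum limit, and in [1] to have the full P5. By Lemma 3 and Theorem 3, no birational change of variables produces P5 with four free coefficients. The case $\delta=0$ of P5 does occur, since it is birationally equivalent to P3($D_6$) [18]. We have not re-examined the computation of [2].

At the other extreme, $\lambda=(5,3,2,1)$ is orthogonal to no vector of norm two or four in $D_4$. Its only limits in which $x$ survives are P1 and P3($D_8$).

## 7. Conclusion

A continuum limit in which $x$ survives embeds the cycles of the limit equation among those of the original one, and the translation must fix them. This explains why a contiguity relation loses at least one parameter in the limit. For P6, it is the only restriction.

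Theorem 1 and the constructions of Section 5 need no assumption on $x$. Apart from the two cases of Lemma 3, our proof of necessity in Theorem 2 does require that $x$ survive. We have not shown that an arbitrary limit can be deformed into one with this property. Limits at Riccati values, and changes of variables which are not birational, also remain to be treated.

## Appendix. The limits P4, P2 and P1

### A.1 The point $P$ and the variation of $x_*$

Put $\Psi=2AB-A^2-\pi$. Near a point with $A\neq0$, the pair $(A,\Psi)$ is a system of coordinates, in which the cubic reads $\Psi^2=\prod(A+b_i^2)$. A double root of the product gives a node, and a triple root gives a cusp. Thus

$$A_P=-\nu_0^2,\qquad B_P=-\frac{\nu_0^2+\nu_3\nu_4}2,\qquad x_*=\frac{\nu_0^2-\nu_3\nu_4-\varrho}{2\nu_0^2},\qquad \varrho^2=(\nu_3^2-\nu_0^2)(\nu_4^2-\nu_0^2),$$

with $\nu_3=\nu_0$ and $\varrho=0$ for the cusp.

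*Cusp.* Here $x_*=\frac12(1-\nu_4/\nu_0)$, so $\partial_\lambda x_*\not\equiv0$.

*Node.* If $\partial_\lambda x_*$ vanished identically, it would vanish for both signs of $\varrho$. Then $\partial_\lambda$ would annihilate $\nu_3\nu_4/\nu_0^2$ and $\varrho^2/\nu_0^4$, hence also $\nu_3/\nu_0$ and $\nu_4/\nu_0$. This forces $\lambda=0$.

*Inflection point.* After an automorphism of $D_4$, we may assume $\lambda\in\mathbb Z^4$ and $\lambda_1\ne0$. Let $\nu_2,\nu_3,\nu_4$ be large compared with $\nu_1$, and put $B=\nu_2\nu_3\nu_4\,\hat B$. As in (8), the cubic tends to

$$1+4\nu_1\hat B-4A\hat B^2=0 .$$

This curve has a simple inflection point at $A=-8\nu_1^2/9$, $\hat B=-3/(4\nu_1)$, with slope $d\hat B/dA=-27/(16\nu_1^3)$. The inflection point persists nearby, and there

$$x_*=-\frac{27}{16}\,\frac{\nu_2\nu_3\nu_4}{\nu_1^3}\,f\Big(\frac{\nu_1}{\nu_2},\frac{\nu_1}{\nu_3},\frac{\nu_1}{\nu_4}\Big),$$

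with $f$ holomorphic and $f(0)=1$. Hence $\partial_\lambda\log x_*\to-3\lambda_1/\nu_1\ne0$. We choose $\nu^0$ in this region, where moreover $\ell_i(P)\neq0$ for every $i$.

In all three cases $G=x_*(x_*-1)$ is generically nonzero.

### A.2 The limit equation

By (9),

$$(A,B)=P+p\,(1,x_*)+(0,q),\qquad p=\frac{Y'}{\kappa^{2}},\qquad q=\frac{XY'-Y}{\kappa},$$

and (6) becomes $\big(x(x-1)Y''\big)^2=\kappa^6R$.

First take $\tilde a=0$. Let $f_{ij}$ be the coefficient of $p^iq^j$ in $R$ at $b=\nu$, so that $f_{30}=-4G$. By homogeneity, this term contributes

$$\kappa^{6-2i-j}\,\varepsilon^{2i+2j-6}\,f_{ij}\,Y'^{\,i}(XY'-Y)^j .$$

The exponent of $\kappa$ is $2i+3j-6$ for the cusp, $i+2j-3$ for the node, and $(i+3j-3)/2$ for the inflection point. The coefficients with a negative exponent are exactly those which vanish by the nature of $P$ and of its tangent. Besides $f_{30}$, only $f_{02}$, $f_{11}$ or $f_{01}$ remains.

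The dependence on $\tilde a$ is read from the product form in (6). For the indices $i$ with $\nu_i=\nu_0$,

$$A+b_i^2=p+\frac{2\nu_0\tilde a_i}{\varepsilon}+\tilde a_i^2 .$$

Since $\sum\tilde a_i=0$, the function $\Psi$ changes only by $O(\varepsilon^{-2})$, which does not contribute to the limit. One obtains

$$G^2Y''^2=\begin{cases}-4G\prod_{i=1}^3(Y'+2\nu_0\tilde a_i)+4\nu_0^2(XY'-Y)^2&\text{(cusp)},\\[2pt] -4GY'^3-4\varrho\,Y'(XY'-Y)+4\varrho^2\tilde a_1^2&\text{(node)},\\[2pt] -4GY'^3+f_{01}(XY'-Y),\quad f_{01}\neq0&\text{(inflection)}.\end{cases}$$

Up to an affine change of $X$, a scaling of $Y$ and the addition of a linear function, these are the sigma forms of P4, P2 and P1, with free parameters.

### A.3 The steps

The vector $\lambda$ is an integer combination of $e_0,e_4$ for the cusp, of $e_0,e_3,e_4$ for the node, and of $e_1,\dots,e_4$ for the inflection point.

Consider first one of these $e_i$ with $i\geq1$. It belongs to $N$, and $\ell_i(P)\ne0$. From (6),

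$$R=m_i^2+\ell_i\big(4B(A-B)+s_1A+s_2\big),$$

where $s_1,s_2$ are the first two elementary symmetric functions of the three other $b_k^2$. With $\varphi=-m_i/(2\ell_i)$, differentiation gives

$$\frac{\partial R}{\partial b_i}-\varphi\,\frac{\partial R}{\partial B}=\frac{2b_i}{\ell_i}\,R .$$

As $b_i$ varies, the cubic is therefore carried along by the vector field $(0,-\varphi)$, which is regular near $P$. A singular point moves with exactly this velocity. An inflection point may in addition slide along its tangent $(1,x_*)$. In both cases

$$x_*\,\partial_iA_P-\partial_iB_P=\varphi(P), \tag{10}$$

and at a singular point also $\partial_iA_P=0$.

We now compare the two sides of (9) under the step. We have $y''=O(\kappa^{-3})$ and $(A,B)-P=O(\kappa^{-2})$, while $\ell_i$ is of exact order $\varepsilon^{-2}$. Formula (7) then gives

$$\bar y-y=\varphi(P)+O(\varepsilon\kappa^{-2}).$$

The point $P$ is homogeneous of degree two in $\nu$. By (10), the term $xA_P-B_P$ thus increases by

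$$\varphi(P)+(x-x_*)\,\partial_iA_P+O(1).$$

The middle term vanishes at a singular point and is $O(\kappa/\varepsilon)$ at an inflection point. Subtracting and multiplying by $\kappa$, we find that $\bar Y-Y$ is $O(\varepsilon/\kappa)$ at a singular point, and $O(\varepsilon/\kappa)+O(\varepsilon^{3/5})$ at an inflection point. Also $\bar X-X=O(\varepsilon/\kappa)$. All these quantities tend to zero.

There remains $e_0$, for the cusp and the node. The symmetry $J$ maps the singular point to the singular point of the transformed cubic. It maps (9) to an ansatz of the same form, with $X$ and $Y$ replaced in the limit by $-X/x_*^2$ and $Y/x_*$. It also maps $e_0$ to $e_1$, and after this transformation

$$\ell_1(P)=(\nu_0+\nu_3)(\nu_0+\nu_4)\neq0$$

at $b=\nu$. The preceding estimate used nothing else, so it applies to $T_{e_0}$.
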